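\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

\title{Separable potentials in Khovanov-Rozansky cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monic polynomial of degree $n$, called a \emph{potential}, determines a filtered deformation of $\SL_n$ Khovanov-Rozansky cohomology. For $n=2$ all potentials with distinct roots give the same theory. Lewark and Lobb found that this fails for $n\geq 3$, and showed that the number of different theories is at least $n-1$ and at most countable.

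We classify the theories coming from potentials with distinct roots. Two such potentials give equivalent filtered complexes for all links if and only if they differ by an affine substitution and a field automorphism of $\C$. In particular there are infinitely many theories for every $n \geq 3$.

The proof realizes the ring of $n$-colourings of any $n$-uniform hypergraph as the top cohomology of a link. Lengths of differentials then become degrees of Nullstellensatz certificates, and we arrange for these degrees to detect any given polynomial relation between the coefficients of the potential.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}
Given a link diagram $D$ and a monic polynomial $f\in\C[x]$ of degree $n$, the construction of Khovanov and Rozansky \cite{KR} produces a filtered cochain complex. Its filtered homotopy type is a link invariant \cite{Wu1}, and its associated graded complex computes $\SL_n$ cohomology whatever $f$ may be. We call $f$ the \emph{potential}, and say that it is \emph{separable} if its roots are distinct. Separable potentials are the source of the slice genus bounds of Rasmussen, Lobb, and Wu \cite{Ras,Lobb,Wu1}.

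Such a complex can be simplified in the way that one simplifies a Morse function. Two generators joined by an arrow which preserves the filtration level may be removed by Gauss elimination. What remains is a collection of isolated generators, together with pairs joined by arrows which shift the filtration. The lengths of these arrows are the pages on which the pairs die in the spectral sequence starting from $\SL_n$ cohomology, and they are where one sees the potential.

Following Lewark and Lobb \cite{LL}, we call two potentials \emph{KR-equivalent} if they give filtered homotopy equivalent complexes for every link. Affine substitutions of $x$ and field automorphisms of $\C$ both preserve the KR-equivalence class. In this paper we show that, for separable potentials, nothing else does.

\begin{example}
\label{ex:trefoil}
Let $f=x^3+px+q$ be separable, and record the filtration by a homogenizing variable $h$. The top cohomology of the positive trefoil is
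\[ \C[h,x]/(x^3+ph^2x+qh^3,\ 3x^2+ph^2). \]
The least power of $h$ which vanishes in this ring is $h^3$ if $p=0$, and is $h^4$ otherwise. So the longest arrow arriving in the top degree tells $x^3-1$ apart from $x^3-x$.

One could ask whether any link tells $x^3-x+1$ apart from $x^3-x+2$. Neither polynomial has any evident special feature. We shall see in Subsection \ref{subsec:cubics} that the potentials $x^3-x+m$, for $m=0,1,2,\ldots$, are pairwise inequivalent.
\end{example}

Our main results appear as Theorems \ref{thm:detection} and \ref{thm:classification}. More specifically:

Suppose that $n\geq 3$ and that $P$ is a homogeneous, symmetric, translation invariant polynomial in $n$ variables, of positive degree and with rational coefficients. Write $P(f)$ for its value on the roots of $f$, and $H_f$ for the cohomology over $\C[h]$. We construct a link $L$ and integers $t,d$ such that for every separable $f$ we have
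\[ (\mbox{Detection}) \hspace{1.5cm} h^d\,H^t_f(L)=0 \iff P(f)\neq 0. \]
From this we deduce, for separable $f$ and $g$, that
\[ (\mbox{Classification}) \hspace{1cm} \mbox{$f$ is KR-equivalent to $g$} \iff g(x)=a^{-n}f^\sigma(ax+b) \]
for some $a\neq 0$, some $b$, and some field automorphism $\sigma$ of $\C$.

\begin{remark}
\label{rem:limits}
The links that we construct have many components, and the differences that they detect lie in the torsion of $H_f$. We do not prove that knots suffice to separate potentials, nor that the associated slice genus bounds do so. We also say nothing about lifts of these theories to stable homotopy types.
\end{remark}

Gornik \cite{Gornik} introduced the first deformation for general $n$, using $f=x^n-1$. Mackaay, Turner, and Vaz \cite{MTV} showed that all separable quadratics give the same theory, and Rose and Wedrich \cite{RW} showed that the \emph{unfiltered} cohomology depends only on the multiplicities of the roots. Lewark and Lobb \cite{LL} discovered that the filtration is more sensitive. They proved that there are at most countably many KR-equivalence classes, that one of them is generic, and, by studying the trefoil, that there are at least $n-1$. Further variants for $n=3$ have been studied by Sch\"utz \cite{Sch}. At the level of spaces, Jones, Lobb, and Sch\"utz lifted Gauss elimination to handle cancellation in flow categories \cite{JLS1}, and applied it to their $\SL_n$ stable homotopy type \cite{JLS2}. There too the $\SL_3$ theory was found to show behaviour that had not been seen for $\SL_2$.

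Our proof borrows from two other places. The description of the far end of a long twist is close to work of Abel and Hogancamp \cite{AH}. The bounds on degrees come from proof complexity. Nullstellensatz certificates for colouring were studied in \cite{DLMM}, the use of a linear functional to obstruct certificates goes back to \cite{BIKPP,BP}, and the link between chains of implications and reversible pebbling is in \cite{BP,dRMNR}. What we add is that the coefficients of a certificate of least degree can be prescribed.

\subsection{Plan of the paper}
We recall the deformed theories in Subsection \ref{subsec:theories}. In the rest of Section \ref{sec:hypergraphs} we associate a ring $\cR_f(G)$ and a link $L(G)$ to a hypergraph $G$, and show that the ring is the top cohomology of the link.

Section \ref{sec:order} is purely algebraic. Given $P$, we build a hypergraph $G_P$ for which the order of nilpotency of $h$ in $\cR_f(G_P)$ detects whether $P(f)$ vanishes. We put the two halves together in Section \ref{sec:examples}, and then work out what the classification says for cubics.

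\section{Hypergraphs in the top cohomological degree}
\label{sec:hypergraphs}

\subsection{The deformed theories}
\label{subsec:theories}
Fix $n\geq 3$ and a monic polynomial $f$ of degree $n$. Let $f_h(T)=h^nf(T/h)$, where $h$ has the same degree as $T$. Specializing the equivariant theory \cite{Krasner} gives a bounded complex $C_f(D)$ of finitely generated free graded $\C[h]$-modules, with cohomology $H_f(L)$. Setting $h=1$ recovers the filtered complex, of which $C_f(D)$ is the Rees complex. We suppress all shifts in the quantum grading.

By Gauss elimination and change of basis, $C_f(D)$ is homotopy equivalent to a sum of copies of $\C[h]$ and of complexes $h^d\colon \C[h]\to\C[h]$ with $d\geq 1$. Hence two potentials are KR-equivalent if and only if they give isomorphic bigraded modules for all links. For a $\C[h]$-module $M$ we write $\ord(M)$ for the least $d$ with $h^dM=0$, or $\infty$ if there is none.

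The theory extends to knotted webs, whose edges are labelled by $1,\ldots,n$. Edges labelled $1$ are called \emph{thin}, and each carries a variable. We shall use the following standard properties, for which see \cite{KR,Wu2,QR,RW}, and also \cite{Becker} for the last.

\begin{enumerate}
\item[(W1)] Write $I$ and $B$ for the oriented and the thick resolution of a crossing of thin edges with variables $x,x'$. A positive crossing gives a complex $I\to B$ in degrees $0,1$, and a negative crossing gives a complex $B\to I$ in degrees $-1,0$. The composite $I\to B\to I$ is multiplication by $\pm(x-x')$, and
\[ \varphi(x,x')=\frac{f_h(x)-f_h(x')}{x-x'} \]
acts as zero on $B$. The variables on the two sides of a crossing, along the same strand, act homotopically.

\item[(W2)] Sliding a strand past a vertex gives a homotopy equivalence, up to a shift independent of $f$, which is linear over the variables away from the move. The complex of a crossing of two edges labelled $n$ has a single non-zero term, consisting of two parallel edges.

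\item[(W3)] Call it a \emph{bubble} when an edge labelled $n$ splits into $n$ thin edges which then merge again. The cohomology of a planar union of circles labelled $n$, with bubbles inserted, is free of rank one over the tensor product of one copy of
\[ \Fl=\C[h][x_1,\ldots,x_n]\Big/\Big(\prod_{p}(T-x_p)=f_h(T)\Big) \]
for each bubble. Here and below, an equation between polynomials in $T$ stands for the equations between their coefficients.

\item[(W4)] There is an additive monoidal functor from Soergel bimodules over $R=\C[x_1,\ldots,x_n]$ to webs. It takes the Rouquier complex of a braid to the complex of that braid, and multiplication by a variable to the action of that variable. It takes $B_{w_0}=R\otimes_{R^{S_n}}R$ to the web in which $n$ thin edges merge into an edge labelled $n$ and then split.
\end{enumerate}

\subsection{Twisting $n$ strands}
For a permutation $\pi$, let $R_\pi$ be the quotient of the ring $B_{w_0}$ which identifies the variables on the left with those on the right according to $\pi$.

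\begin{lemma}
\label{lem:twist}
Let $b$ be a positive braid word on $n$ strands, of length $|b|$ and with permutation $\pi$. Suppose that $b$ contains $M\geq 2$ disjoint subwords which are half twists. Then the Rouquier complex of $b$ is homotopy equivalent to a complex $C_b$, supported in degrees $0,\ldots,|b|$, such that
\begin{enumerate}
\item $C_b^i$ is a sum of copies of $B_{w_0}$ for $i>|b|-M$;
\item the cokernel of $C_b^{|b|-1}\to C_b^{|b|}$ is $R_\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minimal Rouquier complex of the half twist has $B_{w_0}$ as its top term \cite[\S 6]{EW}. Let $C_b$ be the tensor product of these minimal complexes with the complexes of the remaining crossings. In any term of degree greater than $|b|-M$, at least one half twist contributes its top term. The tensor product of $B_{w_0}$ with a Soergel bimodule, on either side, is a sum of copies of $B_{w_0}$. This gives (1).

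The top cohomology of the complex of a positive generator $s$ is $R_s$. So (2) follows from right exactness of the tensor product.
\end{proof}

\subsection{The link of a hypergraph}
By a \emph{hypergraph} $G$ we mean a finite set $V$ of vertices, covered by a collection of $n$-element subsets called \emph{edges}. A \emph{colouring} is a map $V\to\{1,\ldots,n\}$ which is bijective on each edge.

\begin{definition}
The \emph{colouring ring} of $G$ is the graded ring
\[ \cR_f(G)=\C[h][V]\Big/\Big(\prod_{v\in Q}(T-v)=f_h(T)\ \mbox{ for each edge } Q\Big). \]
\end{definition}

\begin{example}
\label{ex:small}
Let $n=3$ and let $G$ have edges $\{a,b,c\}$, $\{a,b,c'\}$, and $\{c,c',w\}$. The first two give $c=c'$. The third then determines $w$ and says that $f_h'(c)=0$. So $\cR_f(G)$ is free of rank two over the ring of Example \ref{ex:trefoil}.
\end{example}

\begin{definition}
\label{def:link}
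For each edge $Q$ of $G$ take a \emph{cable} of $n$ parallel strands, labelled by the vertices of $Q$, and place the cables side by side. We build a braid from a sequence of \emph{steps}, each of which is one of the following.
\begin{enumerate}
\item A positive crossing of one whole cable over an adjacent cable.
\item A single negative crossing between the last strand of one cable and the first strand of the next.
\item The identity.
\end{enumerate}
Before each step we insert on every cable a positive braid, which we call a \emph{block}. We follow the cables and the labels along the braid obtained by deleting the negative crossings.

Choose the steps and the permutations of the blocks so that this last braid is pure, so that negative crossings occur only between strands with equal labels, and so that any two strands with equal labels meet at a negative crossing. This is possible since steps of type (1) can make any two cables adjacent, and blocks can bring any strand to the side of its cable.

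Let $c$ be the total number of crossings of strands in steps of type (1). By adding full twists, arrange that each block contains $M=c+2$ disjoint half twists. We write $L(G)$ for the closure of the resulting braid.
\end{definition}

\begin{theorem}
\label{thm:realization}
There is an integer $t$, independent of $f$, such that $H^i_f(L(G))=0$ for $i>t$ and
\[ H^t_f(L(G))\cong\cR_f(G) \]
as $\C[h]$-modules.
\end{theorem}

\begin{proof}
Using (W4), replace the complex of each block $b$ by $C_b$. Let $t_0$ be the sum of the lengths of the blocks. Let $C'$ be the subcomplex in which each block $b$ has degree greater than $|b|-M$. The quotient by $C'$ is supported in degrees at most $t_0-M+c=t_0-2$, so $C'$ computes the cohomology in degrees at least $t_0$.

Filter $C'$ by the sum of the degrees coming from the blocks and from the negative crossings. By Lemma \ref{lem:twist}, the $E_1$-page is a sum of cohomologies of knotted webs. In these webs each block is replaced by $B_{w_0}$, each negative crossing is resolved, and the steps of type (1) are retained. Thus between any two steps each cable passes through an edge labelled $n$.

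Slide each step of type (1) past the merging vertices which follow it. It becomes a crossing of two edges labelled $n$, and by (W2) it may be replaced by two parallel edges. So the cohomology of each of our knotted webs is concentrated in a single degree $t_1\in[0,c]$, which depends neither on the resolutions nor on $f$. The spectral sequence therefore has one row. With $t=t_0+t_1$, the cohomology vanishes above degree $t$, and in degree $t$ it is the cokernel of the last differential in this row.

Let $W$ be the cohomology of the knotted web in which all negative crossings have the resolution $I$. By (W3), $W$ is free of rank one over a tensor product of copies of $\Fl$, one for each cable at each step. At a step of type (1) the slide is linear over the variables preceding the step, and by (W1) these act on $W$ in the same way as the variables following it.

Next consider the web in which one negative crossing has the resolution $B$ instead. By (W1) the image of its cohomology in $W$ contains $(x-x')W$ and is killed by $\varphi(x,x')$. Put $A=\C[h][x]/f_h(x)$. The variables $x$ and $x'$ belong to different copies of $\Fl$, so $W$ is free over $A\otimes_{\C[h]} A=A[x']/f_h(x')$. Over $A$ we have $f_h(x')=(x'-x)\varphi(x,x')$ with both factors monic in $x'$, so the annihilator of $\varphi$ in $W$ is $(x-x')W$. Hence the image is exactly $(x-x')W$.

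Finally, a map between sums of copies of $B_{w_0}$ is a matrix over the ring $B_{w_0}$, and it acts on the $E_1$-page through the variables on the two sides of the block. By Lemma \ref{lem:twist}(2) and right exactness, taking the cokernel of the differentials coming from the blocks amounts to tensoring $W$ with $R_\pi$ at each block. This identifies the variables along each labelled strand, leaving one copy of $\Fl$ for each edge of $G$. The negative crossings identify the variables with equal labels. The result is $\cR_f(G)$.
\end{proof}

\section{The order of a colouring ring}
\label{sec:order}
Since $\cR_f(G)$ is a ring, $\ord\cR_f(G)$ is the least $d$ such that $h^d=0$. For separable $f$, this is the least degree of a Nullstellensatz certificate that $G$ cannot be coloured by the roots of $f$.

\subsection{Bits and implications}
\label{subsec:bits}
All hypergraphs in this section contain a \emph{base edge} $\{x_1,\ldots,x_n\}$, and all colourings give $x_a$ the colour $a$. We write
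\[ \ell_{ab}=x_b-x_a \quad\mbox{and}\quad \Delta=\prod_{a\neq b}\ell_{ab}. \]
It is convenient to work in the ring
\[ \cU(G)=\C[V]\Big/\Big(\prod_{v\in Q}(T-v)=\prod_a(T-x_a)\ \mbox{ for each edge } Q\Big), \]
which maps to $\cR_f(G)$ for every $f$. A symmetric polynomial $P$ in the $x_a$, homogeneous of degree $\delta$, is sent to $P(f)h^\delta$.

Let $\langle v_1,\ldots,v_j\mid a_1,\ldots,a_j\rangle$ denote the edge obtained from the base edge by replacing $x_{a_1},\ldots,x_{a_j}$ with $v_1,\ldots,v_j$. Cancelling a monic factor, its relation in $\cU(G)$ is $\prod_i(T-v_i)=\prod_i(T-x_{a_i})$.

\begin{definition}
A \emph{type} is an ordered pair $ab$ of distinct colours. Two types are \emph{adjacent} if they have exactly one colour in common.
\begin{enumerate}
\item A \emph{simple bit} $u$ of type $ab$ consists of vertices $u^{ab},u^{ba}$ and the edge $\langle u^{ab},u^{ba}\mid a,b\rangle$. We regard it as having both types $ab$ and $ba$.
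\item A \emph{full bit} $u$ has every type. It consists of vertices $u^{ab}$ for all $ab$, all edges $\langle u^{ab},u^{ba}\mid a,b\rangle$, and all edges $\langle u^{ab},u^{bc},u^{ca}\mid a,b,c\rangle$ with $a,b,c$ distinct.
\item An \emph{implication} $u\Rightarrow v$ between two bits consists of an edge $\langle u^{ab},v^{bc},w\mid a,b,c\rangle$ for each type $ab$ of $u$ and each type $bc$ of $v$ with $a\neq c$. Each of these edges has its own new \emph{auxiliary} vertex $w$.
\end{enumerate}
We put $t_u^{ab}=u^{ab}-x_a$ and $s_u^{ab}=x_b-u^{ab}$, so that $t_u^{ab}+s_u^{ab}=\ell_{ab}$.
\end{definition}

In a colouring, a bit is either \emph{false}, with each $u^{ab}$ coloured $a$, or \emph{true}, with each $u^{ab}$ coloured $b$.

\begin{lemma}
\label{lem:implication}
Suppose that $G$ contains an implication $u\Rightarrow v$, and that either one of the two bits is full or they are simple of adjacent types. Then $t_u^\tau s_v^{\tau'}=0$ in $\cU(G)$ for all types $\tau$ of $u$ and $\tau'$ of $v$.
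\end{lemma}

\begin{proof}
The edges of a bit give
\[ t_u^{ab}s_u^{ab}=0,\qquad t_u^{ab}+t_u^{ba}=0, \]
and for a full bit also $t_u^{ab}+t_u^{bc}+t_u^{ca}=0$. The two linear relations hold with $s$ in place of $t$ as well.

The edge $\langle u^{ab},v^{bc},w\mid a,b,c\rangle$ gives $w=x_a+x_b+x_c-u^{ab}-v^{bc}$. Writing $e_j$ for the elementary symmetric polynomials, and using the quadratic relations of the two bits, we then find
\[ 0=e_2(u^{ab},v^{bc},w)-e_2(x_a,x_b,x_c)=t_u^{ab}s_v^{bc}. \]
This proves the lemma when $\tau$ and $\tau'$ are adjacent. If $v$ is full then the linear relations write each $s_v^{\tau'}$ in terms of types adjacent to $\tau$, and similarly if $u$ is full.
\end{proof}

\subsection{Chains}
\label{subsec:chains}
Chains of implications will let us set a bit to be true at the cost of a prescribed product of the $\ell_{ab}$.

\begin{definition}
\label{def:chain}
Let $k\geq 2$ and let $\tau_0,\ldots,\tau_k$ be types with $\tau_0=23$, $\tau_1=21$, and $\tau_k=12$. Let $z$ be a simple bit of type $12$. The \emph{chain} ending at $z$ with \emph{cost} $\mu=\ell_{\tau_0}\cdots\ell_{\tau_k}$ consists of new bits $u_1,\ldots,u_{2^k-1}$, implications
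\[ u_1\Rightarrow u_2\Rightarrow\cdots\Rightarrow u_{2^k-1}\Rightarrow u_{2^k}=z, \]
and the \emph{initial} edges $\langle u_1^{ab}\mid b\rangle$ for all types $ab$. For $0\leq i<k$ the bit $u_{2^k-2^i}$ is simple of type $\tau_i$. The other new bits are full.
\end{definition}

\begin{lemma}
\label{lem:chain}
If $G$ contains such a chain then $(\mu/\ell_{12})\,s_z^{12}=0$ in $\cU(G)$.
\end{lemma}

\begin{proof}
If $2^i$ is the largest power of $2$ dividing $j$, then $u_j$ has the type $\tau_i$. Write $t_j$ and $s_j$ for the corresponding elements, and put $t_0=1$. The initial edges and Lemma \ref{lem:implication} give $t_js_{j+1}=0$ for $0\leq j<2^k$.

Let $\nu_i=\ell_{\tau_0}\cdots\ell_{\tau_{i-1}}$. We claim that $\nu_it_js_{j+2^i}=0$ whenever $2^i$ divides $j$ and $j<2^k$. This has just been seen for $i=0$. If $2^{i+1}$ divides $j$ and $m=j+2^i$, then $\ell_{\tau_i}=t_m+s_m$. So by induction
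\[ \nu_{i+1}t_js_{m+2^i}=t_j\,(\nu_it_ms_{m+2^i})+(\nu_it_js_m)\,s_{m+2^i}=0. \]
The case $i=k$, $j=0$ is the lemma.
\end{proof}

To see that there is no cheaper way through a chain we use the following game. A \emph{move} on a finite set $S$ of positive integers adds or removes an element $j$, and is allowed if $j=1$ or $j-1\in S$. We say that $S$ is \emph{$k$-reachable} if it is joined to the empty set by moves through sets with at most $k$ elements. The next lemma is known \cite{LV,CDG}, but we include the short proof.

\begin{lemma}
\label{lem:pebbles}
If $S$ is $k$-reachable and has $p\geq 1$ elements then $\max S\leq 2^k-2^{k-p}$, with equality only if $S=\{2^k-2^i : k-p\leq i<k\}$.
\end{lemma}

\begin{proof}
We use induction on $k$ and then on $p$. Follow a sequence of moves from $S$ to the empty set, and let $s$ be the first element of $S$ to be removed. Let $s'$ be the element of $S\cup\{0\}$ preceding $s$. Until $s$ is removed, the moves strictly between $s'$ and $s$ form a translate of the game with at most $k-p$ elements, starting from the empty set. Unless $s=s'+1$, they reach $s-1$. Hence $s-s'\leq 2^{k-p}$.

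Making only these moves, removing $s$, and then undoing these moves shows that $S\setminus\{s\}$ is $k$-reachable. Now $\max S$ exceeds the maximum of $(S\setminus\{s\})\cup\{0\}$ by at most $2^{k-p}$, and exceeds it at all only if $s=\max S$. The lemma follows.
\end{proof}

\subsection{Encoding a polynomial}
\label{subsec:encoding}
Let $P$ be a non-zero symmetric polynomial in $x_1,\ldots,x_n$ which is homogeneous of degree $\delta\geq 1$, and is an integer polynomial in the $\ell_{ab}$.

Given a separable $f$ with roots $\alpha_1,\ldots,\alpha_n$, we regard polynomials in the $x_a$ as functions on $S_n$ by evaluating $x_a$ at $\pi$ to $\alpha_{\pi(a)}$. Then each $\ell_{ab}$ is nowhere zero. For distinct $a,b,c$ the functions $\ell_{ab}$ and $\ell_{bc}$ are linearly independent, because the standard representation of $S_n$ is irreducible.

\begin{lemma}
\label{lem:linear}
There are a finite set $E$, monomials $m_e$ of degree $\delta$ in the $\ell_{ab}$ for $e\in E$, and a family $Y$ of subsets of $E$, with the following properties.
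\begin{enumerate}
\item For each $y\in Y$ we have $\sum_{e\in y}m_e=P$.
\item For each $e\in E$ there is some $y_e\in Y$ with $e\notin y_e$.
\item If $f$ is separable and $P(f)=0$, then there are functions $\omega_y\colon S_n\to\C$ for $y\in Y$ such that, writing $\omega^e=\sum_{y\ni e}\omega_y$, we have
\[ \sum_{y,\pi}\omega_y(\pi)=1 \quad\mbox{and}\quad \sum_\pi\omega^e(\pi)\,m_e(\pi)=0 \ \mbox{ for all } e\in E. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell_{ba}=-\ell_{ab}$, we can write $P$ as the sum of a list of words of length $\delta$ in the letters $\ell_{ab}$, allowing repetitions. Let $F$ and $F'$ be two copies of this list, and let $E_0$ be the set of all words of length $\delta$. Put $E=E_0\sqcup F\sqcup F'$, and let $m_e$ be the product of the letters of $e$.

Call a subset $Z\subset E$ a \emph{relation} if it consists of
\begin{itemize}
\item three words in $E_0$ differing in one position, where they have $\ell_{ab}$, $\ell_{bc}$, and $\ell_{ca}$; or
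\item two words in $E_0$ differing in one position, where they have $\ell_{ab}$ and $\ell_{ba}$; or
\item an element of $F$ and the word in $E_0$ obtained from it by reversing the indices of its first letter.
\end{itemize}
In each case $\sum_{e\in Z}m_e=0$. Let $Y$ consist of $F$, $F'$, and the sets $F'\cup Z$ for all relations $Z$. Then (1) and (2) hold.

For (3), suppose that there were scalars $c_e$ with $\sum_{e\in y}c_em_e=1$ as functions on $S_n$, for all $y\in Y$. Then $\sum_{e\in Z}c_em_e=0$ for each relation $Z$, which forces $c_e$ to be constant on $Z$. The relations connect all of $E_0\cup F$, so $c_e$ takes a single value $c$ there. Taking $y=F$ gives $1=cP(f)=0$, which is absurd.

So in $(\C^{S_n})^Y$ the vector $(1,\ldots,1)$ does not lie in the span of the vectors $(m_e\cdot[e\in y])_{y\in Y}$, where $[e\in y]$ is $1$ if $e\in y$ and is $0$ otherwise. A linear functional which vanishes on this span and is $1$ on $(1,\ldots,1)$ provides the $\omega_y$.
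\end{proof}

\begin{lemma}
\label{lem:selector}
There is a hypergraph $G_0$, containing simple bits $z_e$ of type $12$ for $e\in E$, such that the sets $\{e : z_e \mbox{ is false}\}$ arising from colourings of $G_0$ are exactly the members of $Y$. Moreover, for some $r\geq 0$ we have in $\cU(G_0)$ that
\begin{equation}
\label{eq:selector}
\sum_{e\in E}\frac{\Delta^{r+1}m_e}{\ell_{12}}\,s^{12}_{z_e}=\Delta^{r+1}P .
\end{equation}
\end{lemma}

\begin{proof}
The assignments of truth values described by $Y$ are the restrictions of the solutions of some instance of 3-SAT with additional variables. The standard reduction to graph colouring \cite{GJS} gives a graph containing a triangle $x_1,x_2,x_3$ and a vertex for each literal. Its $3$-colourings restrict on the literals to exactly these solutions, with colour $1$ for false and colour $2$ for true.

Add vertices $x_4,\ldots,x_n$ joined to each other and to everything else, and enlarge each edge of the graph by $n-2$ new vertices. Finally add the base edge, and the edges which make the two literals of each $z_e$ into a simple bit of type $12$. These impose no further condition on colourings.

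In $\cU(G_0)$ each vertex $v$ satisfies $\prod_a(v-x_a)=0$. So $\cU(G_0)[\Delta^{-1}]$ is a product of rings indexed by maps $\gamma\colon V\to\{1,\ldots,n\}$ with $\gamma(x_a)=a$, in which $v=x_{\gamma(v)}$. If $\gamma$ misses the colour $a$ on some edge, then putting $T=x_a$ in the relation of that edge shows that the factor is zero. If $\gamma$ is a colouring with associated set $y$, then in its factor $s^{12}_{z_e}=\ell_{12}\cdot[e\in y]$. By Lemma \ref{lem:linear}(1), the element $\sum_e(\Delta m_e/\ell_{12})s^{12}_{z_e}-\Delta P$ therefore vanishes in every factor, and so it is killed by a power of $\Delta$.
\end{proof}

\begin{definition}
Put $\mu_e=\Delta^{r+1}m_e$, and let $k+1$ be the common degree of these monomials. Each contains the factors $\ell_{23}$, $\ell_{21}$, and $\ell_{12}$, so it is the cost of a chain. Let $G_P$ be obtained from $G_0$ by attaching, for each $e\in E$, a chain ending at $z_e$ with cost $\mu_e$.
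\end{definition}

\subsection{The order of $\cR_f(G_P)$}

\begin{proposition}
\label{prop:upper}
If $f$ is separable and $P(f)\neq 0$ then $h^{k+1}=0$ in $\cR_f(G_P)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:chain} each term on the left of (\ref{eq:selector}) vanishes in $\cU(G_P)$. The right hand side maps to $\Delta(f)^{r+1}P(f)h^{k+1}$.
\end{proof}

\begin{proposition}
\label{prop:lower}
If $f$ is separable and $P(f)=0$ then $h^{k+1}\neq 0$ in $\cR_f(G_P)$.
\end{proposition}

\begin{proof}
Set $h=1$. The defining relations become
\[ g_{Q,j}=e_j(Q)-e_j(\alpha_1,\ldots,\alpha_n) \]
for edges $Q$ and $1\leq j\leq n$. It is enough to find a linear functional $\Phi$ on $\C[V]$ such that $\Phi(1)=1$, and such that $\Phi(g_{Q,j}\,m)=0$ for every monomial $m$ of degree at most $k+1-j$.

We first make a linear change of variables. We keep the vertices of $G_0$. In the chains, we replace each $u^{ab}$ by $t_u^{ab}$, and each auxiliary vertex $w$ by $w+u^{ab}+v^{bc}-x_a-x_b-x_c$. Monomials will be taken in these new variables.

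Let $\cB$ be the algebra generated by commuting idempotents $\beta_u$, one for each new bit $u$ of each chain. For each $y\in Y$ choose a colouring $\gamma_y$ of $G_0$ in which $z_e$ is false exactly when $e\in y$. For $\pi\in S_n$ define a ring homomorphism
\[ \rho_{y,\pi}\colon\C[V]\to\cB \]
by sending a vertex $v$ of $G_0$ to $\alpha_{\pi(\gamma_y(v))}$, sending $t_u^{ab}$ to $\ell_{ab}(\pi)\beta_u$, and sending the new auxiliary variables to zero. We also write $\beta_{z_e}=1-[e\in y]$.

Elements of $\cB$ are determined by their values when each $\beta_u$ is $0$ or $1$. Checking these values gives the following description of $\rho_{y,\pi}(g_{Q,j})$.
\begin{enumerate}
\item[(a)] It is zero if $Q$ belongs to $G_0$ or to a bit.
\item[(b)] It is $\kappa(\pi)(1-\beta_{u_1})$ if $Q$ is an initial edge.
\item[(c)] It is $\kappa(\pi)\beta_u(1-\beta_v)$ if $Q=\langle u^{ab},v^{bc},w\mid a,b,c\rangle$ belongs to an implication in a chain. Here $\kappa=0$ for $j=1$, and $\kappa=\ell_{ab}\ell_{bc}$ for $j=2$.
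\end{enumerate}
In both (b) and (c) the function $\kappa$ does not depend on $y$.

The algebra $\cB$ is a tensor product with one factor for each chain. Each factor has a basis of elements $\beta_S=\prod_{i\in S}\beta_{u_i}$ for $S\subset\{1,\ldots,2^k-1\}$. Define functionals $\one$ and $\chi$ on it by $\one(\beta_S)=1$ for all $S$, and by $\chi(\beta_S)=1$ if $S$ is $k$-reachable and $\chi(\beta_S)=0$ otherwise. For any $y\subset E$, let $\Lambda_y$ be the product of $\chi$ on the chains $e\in y$ and of $\one$ on the others.

Take $\omega_y$, $\omega^e$, and $y_e$ from Lemma \ref{lem:linear}, and put
\begin{equation}
\label{eq:functional}
\Phi=\sum_{y,\pi}\omega_y(\pi)\,\Lambda_y\circ\rho_{y,\pi}
+\sum_{e,\pi}\omega^e(\pi)\,\big(\Lambda_{y_e}-\Lambda_{y_e\cup\{e\}}\big)\circ\rho_{y_e,\pi}.
\end{equation}
The difference $\Lambda_{y_e}-\Lambda_{y_e\cup\{e\}}$ vanishes on elements which do not involve the chain $e$. In particular $\Phi(1)=1$.

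Now consider $g_{Q,j}\,m$. By (a) we may assume that $Q$ is an initial edge or belongs to an implication, in the chain $e$ say. In the second case we may assume that $j\geq 2$. Let $S$ index the new bits of the chain $e$ which occur in $m$.

\emph{Suppose first that $Q$ does not involve $z_e$.} The factor of $\rho_{y,\pi}(g_{Q,j}\,m)$ in the chain $e$ is
\[ p=\beta_S-\beta_{S\cup\{1\}} \quad\mbox{or}\quad p=\beta_{S\cup\{i\}}-\beta_{S\cup\{i,i+1\}}. \]
The two sets here are equal or differ by a move, and $\one(p)=0$. If the larger set has at most $k$ elements then also $\chi(p)=0$, and so every term of (\ref{eq:functional}) vanishes.

If the larger set has $k+1$ elements, then the bound on the degree forces $m$ to consist entirely of variables $t_u^\tau$ from the chain $e$. Hence $\rho_{y,\pi}(g_{Q,j}\,m)=\theta(\pi)p$ for a function $\theta$ which does not depend on $y$. The first sum in (\ref{eq:functional}) then contributes $\sum_\pi\omega^e(\pi)\theta(\pi)\chi(p)$. In the second sum only the terms indexed by $e$ survive, and they contribute the negative of this.

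\emph{Suppose instead that $Q$ belongs to the last implication $u_{2^k-1}\Rightarrow z_e$.} Then $\rho_{y,\pi}(g_{Q,j})=0$ unless $e\in y$. In all the terms of (\ref{eq:functional}) for which it is non-zero, the functional used on the chain $e$ is therefore $\chi$, and it is applied to $\beta_{S\cup\{2^k-1\}}$. By Lemma \ref{lem:pebbles} this gives zero unless
\[ S\cup\{2^k-1\}=\{2^k-2^i : 0\leq i<k\}. \]
In that case $j=2$, and $m$ is a product of exactly one variable from each of the bits $u_{2^k-2^i}$ with $1\leq i<k$. These bits are simple of types $\tau_1,\ldots,\tau_{k-1}$, while $\kappa=\pm\ell_{\tau_0}\ell_{\tau_k}$. So for $e\in y$ we have
\[ \rho_{y,\pi}(g_{Q,2}\,m)=\pm\mu_e(\pi)\,\beta_{S\cup\{2^k-1\}}, \]
with a sign independent of $y$ and $\pi$. The second sum in (\ref{eq:functional}) contributes nothing: the terms indexed by $e$ vanish because $e\notin y_e$, and the others because no other chain is involved. The first sum is a multiple of
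\[ \sum_\pi\omega^e(\pi)\mu_e(\pi)=\Delta(f)^{r+1}\sum_\pi\omega^e(\pi)m_e(\pi)=0. \qedhere \]
\end{proof}

\section{The classification and examples}
\label{sec:examples}

\subsection{The classification}

\begin{theorem}
\label{thm:detection}
Let $n\geq 3$, and let $P\in\Q[x_1,\ldots,x_n]$ be non-zero, symmetric, translation invariant, and homogeneous of positive degree. There are a link $L$ and integers $t,d$ such that, for every separable potential $f$ of degree $n$,
\[ \ord H^t_f(L)\leq d \iff P(f)\neq 0. \]
\end{theorem}

\begin{proof}
After rescaling, $P$ is an integer polynomial in the $\ell_{ab}$. Take $L=L(G_P)$ and $d=k+1$, and combine Theorem \ref{thm:realization} with Propositions \ref{prop:upper} and \ref{prop:lower}.
\end{proof}

\begin{theorem}
\label{thm:classification}
Two separable potentials $f$ and $g$ of degree $n\geq 3$ are KR-equivalent if and only if
\[ g(x)=a^{-n}f^\sigma(ax+b) \]
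for some $a\in\C\setminus\{0\}$, some $b\in\C$, and some field automorphism $\sigma$ of $\C$ acting on the coefficients of $f$.
\end{theorem}

\begin{proof}
The substitution $x\mapsto ax+bh$ on all thin edges preserves the grading, and rescaling the potential by a non-zero constant does not change the complex up to isomorphism. So affine substitutions preserve the KR-equivalence class (compare \cite{LL}). The equivariant complex is defined over $\Q$, so $\sigma$ induces a semilinear isomorphism $C_f(D)\to C_{f^\sigma}(D)$. This preserves the decomposition into summands described in Subsection \ref{subsec:theories}.

Conversely, suppose that $f$ and $g$ are KR-equivalent. After translations we may write $f=x^n+c_2x^{n-2}+\cdots+c_n$, and similarly for $g$ with coefficients $c'_i$. Give the variable $y_i$ weight $i$, and let $\Psi\in\Q[y_2,\ldots,y_n]$ be weighted homogeneous of positive weight. Substituting for the $y_i$ the coefficients of $\prod_a(T-x_a+\bar{x})$, where $\bar{x}$ is the mean of the $x_a$, turns $\Psi$ into a polynomial $P$ to which Theorem \ref{thm:detection} applies. Hence $\Psi(c)=0$ if and only if $\Psi(c')=0$.

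Let $\lambda$ be transcendental over the field generated by all the $c_i$ and $c_i'$. A rational polynomial vanishes at $(\lambda^2c_2,\ldots,\lambda^nc_n)$ exactly when each of its weighted homogeneous parts vanishes at $c$. So this point and $(\lambda^2c'_2,\ldots,\lambda^nc'_n)$ satisfy the same rational polynomial equations. There is therefore an isomorphism between the fields that they generate taking one to the other. As these fields are finitely generated, it extends to an automorphism $\sigma$ of $\C$. Then $c'_i=(\sigma(\lambda)/\lambda)^i\sigma(c_i)$ for all $i$, so $g$ is obtained from $f^\sigma$ by rescaling $x$.
\end{proof}

\subsection{Cubic potentials}
\label{subsec:cubics}
Up to affine substitution, a separable cubic $f=x^3+px+q$ is determined by
\[ j(f)=\frac{p^3}{4p^3+27q^2}, \]
and every complex number occurs as a value of $j$. By Theorem \ref{thm:classification}, two separable cubics are KR-equivalent exactly when their values of $j$ have the same minimal polynomial over $\Q$, or are both transcendental. So there is one deformation of $\SL_3$ cohomology for each monic irreducible polynomial over $\Q$, and one more, which is the generic class of \cite{LL}.

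The trefoil of Example \ref{ex:trefoil} detects the value $j=0$, which belongs to Gornik's potential. The potentials $x^3-x+m$ for $m=0,1,2,\ldots$ have the distinct rational values $j=1/(4-27m^2)$, and so are pairwise inequivalent. On the other hand no link distinguishes $j=\sqrt{2}$ from $j=-\sqrt{2}$, although no affine substitution relates these two potentials.

\subsection{Higher degrees}
For any $n\geq 3$ consider the potentials
\[ f_m=(x-m)\prod_{i=0}^{n-2}(x+i) \]
for integers $m\geq 1$. Their roots are rational, so they are fixed by all automorphisms of $\C$. The ratio of the largest distance between two roots to the smallest is $m+n-2$, and this is unchanged by affine substitutions. Hence the $f_m$ are pairwise inequivalent, and there are infinitely many KR-equivalence classes in every degree $n\geq 3$.

\end{document}
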